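\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Fact}{Fact}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Ex}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\ii}{\mathrm i}
\newcommand{\LL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gr}{\kappa^{\mathrm{gr}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Inverse scattering for multicomponent integrable PDEs]{Inverse scattering and soliton resolution for multicomponent integrable PDEs}
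\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop the inverse scattering method for the multicomponent integrable systems of Bolsinov, Konyaev and Matveev. The number of components is arbitrary and all four types of systems are included. We assume that the polynomial defining the system has simple roots and that the constant state at infinity is linearly stable and non-resonant.

We show that the scattering transform maps an explicit open class of initial data, with no smallness condition, bijectively onto an explicit set of scattering data, on which the evolution is linear. The corresponding solutions exist for all time. As $t\to\pm\infty$, each of them splits, uniformly in space, into finitely many solitons with explicit phases. The inverse transform glues $n$ classical scattering problems into a vector bundle depending on a point of $\R^n$, and the potential is read off from a distinguished curve in $\R^n$.
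\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Which systems do we solve?}

We study the Cauchy problem on the line for the $n$-component integrable PDEs introduced in \cite{app4} and known as BKM systems. As in \cite{red}, we work with their one-block version. A system is specified by
\begin{itemize}
\item a differentially nondegenerate Nijenhuis operator $L(u)$ on $\R^n$;
\item a nonzero real polynomial $m(\mu)=m_n\mu^n+\dots+m_0$;
\item a parameter $\lambda\in\R\cup\{\infty\}$.
\end{itemize}
We take the coefficients of $\sigma(\mu,u)=\det(\mu\,\mathrm{Id}-L(u))$ as the coordinates $u$ and put
$$V(\mu,x,t)=-\frac{\sigma(\mu,u(x,t))}{2m(\mu)}.$$
By \cite[\S 3.3]{red}, the system can then be written as the identity in $\mu$
\begin{equation}\label{bkm}
V_t=-\tfrac12a_{xxx}+2Va_x+V_xa,
\end{equation}
where $a$ is expressed through an auxiliary function $q(x,t)$:
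\begin{equation}\label{constr}
\begin{aligned}
a&=\frac{q}{\mu-\lambda},& m(\lambda)\bigl(qq_{xx}-\tfrac12q_x^2\bigr)+\sigma(\lambda,u)q^2&=1&&(\lambda\in\R),\\
a&=\mu+q,& 2q+m_nq_{xx}&=\tr L&&(\lambda=\infty).
\end{aligned}
\end{equation}
The first line gives types I and II, the second types III and IV. Equation \eqref{bkm} is the compatibility condition of
\begin{equation}\label{lax}
\psi_{xx}=V\psi,\qquad \psi_t=a\psi_x-\tfrac12a_x\psi,
\end{equation}
see \cite{AF,KM}. For $n=1$ one obtains the KdV, Harry Dym and Camassa--Holm equations.

\begin{Ex}[Multicomponent Ito system as BKM IV]\label{ito}
Take distinct real numbers $p_1,\dots,p_{n-1}$ and put $V=U-\mu+\sum_jP_j^2/(\mu-p_j)$, $a=\mu+\frac12U$. Then \eqref{bkm} reads
\begin{equation}\label{itoeq}
U_t=-\tfrac14U_{xxx}+\tfrac32UU_x+\sum_j(P_j^2)_x,\qquad (P_j)_t=\bigl((p_j+\tfrac12U)P_j\bigr)_x.
\end{equation}
This is BKM IV with $m=\frac12\prod_j(\mu-p_j)$, in a uniformly moving frame. For $n=2$ it is the system of Ito \cite{Ito}.
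\end{Ex}

\subsection{Inverse scattering for BKM systems}

Finite-gap solutions of all BKM systems were constructed in \cite{red}, and their jets were studied in \cite{QS}. The paper \cite{red} ends with the expectation that the inverse scattering method extends to these systems. The problem is also raised in \cite{app4,prob1,KMth} and in the recent list \cite{prob2}.

The method is well developed when $V$ has a single pole in $\mu$. For $n=1$ it is the theory of Faddeev, Marchenko, Deift and Trubowitz \cite{Fad,Mar,DT}, combined with a Liouville transformation \cite{Con}. The long-time behaviour is obtained by the Deift--Zhou method \cite{DZ,GT,BKST}. Potentials quadratic in $\mu$ are treated in \cite{JJ1,SS,LSS,HI}, and a class of polynomial potentials in \cite{JJ2}.

For a generic $m$, however, $V$ has $n$ distinct poles. Each pole has its own Liouville coordinate, these coordinates are unknown, and no change of $x$ straightens them all. We know of no earlier solution of the inverse scattering problem in this situation.

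\subsection{Results}

We treat the case of $n$ simple poles. Theorem \ref{t1} solves the inverse problem and characterises the scattering data. Theorem \ref{t2} solves the Cauchy problem globally. Theorem \ref{t3} shows that the soliton solutions of \cite{red} describe the long-time behaviour of all the solutions so obtained. For Example \ref{ito} these theorems give the following statement.

\begin{Theorem}
Fix constants $U^0\in\R$ and $P_j^0>0$. Suppose that at $t=0$ the functions $U-U^0$ and $P_j-P^0_j$ are Schwartz and all $P_j$ are positive. Then \eqref{itoeq} has a unique global solution in this class, and it is bounded together with all its derivatives. As $t\to\pm\infty$, its deviation from the constant state approaches, uniformly in $x$, a finite sum of solitons with distinct velocities.
\end{Theorem}

\subsection{Scheme of the proof}

The continuous spectrum consists of $n$ bands. We attach a classical Schr\"odinger operator to each band, with its own space variable $y_j$, and glue these operators into a rank two bundle over $\CP$. This gives an overdetermined linear problem depending on $y\in\R^n$. A positivity argument shows that it is solvable along smooth curves in $\R^n$, and one of these curves is the $x$-axis. The same argument gives estimates that depend only on the eigenvalues and on the moduli of the reflection coefficients. They yield global bounds and, by compactness, soliton resolution.

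Several ideas come from earlier work. Gluing one-pole problems on disjoint circles goes back to Krichever \cite{Kri}. Our class of data is modelled on hyperbolic operator pencils \cite{Markus}. The exponential representation of the Green function is used as in \cite{GS}. The passage to reflectionless limits is inspired by \cite{Rem,ET}, and the use of almost analytic extensions by \cite{MM}.

\section{Ingredients and the main results}

\subsection{The constant state}

Fix $u^0\in\R^n$ and denote by $\sigma^0,V^0,q^0,a^0$ the corresponding values of $\sigma,V,q,a$. Thus $q^0=\sigma^0(\lambda)^{-1/2}$ for finite $\lambda$, and $q^0=\frac12\tr L(u^0)$ for $\lambda=\infty$. In the linearisation of \eqref{bkm}, the wave $e^{\ii\xi x}$ has the frequencies $\xi a^0(\mu)$, where $V^0(\mu)=-\xi^2/4$. We assume:
\begin{itemize}
\item[(A1)] For every $z\in[-\infty,0]$, the equation $V^0(\mu)=z$ has $n$ distinct solutions in $\RP$.
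\end{itemize}
For finite $z$ this expresses linear stability of $u^0$. For $z=-\infty$ it says that $V^0$ has $n$ simple real poles $p_1,\dots,p_n$. They are the roots of $m$, with $\infty$ counted as a root if $\deg m=n-1$.

By (A1), the preimage of $[-\infty,0]$ under $V^0$ is a union $\Sigma$ of disjoint arcs $\Sigma_1,\dots,\Sigma_n\subset\RP$, called \emph{bands}. The band $\Sigma_j$ joins a zero $e_j$ of $V^0$ to the pole $p_j$. The components of $\RP\setminus\Sigma$ are the \emph{gaps}. We put $\varepsilon_j=1$ if $V^0$ decreases on $\Sigma_j$, and $\varepsilon_j=-1$ otherwise. Our second assumption is a non-resonance condition:
\begin{itemize}
\item[(A2)] Each of the points $\infty$ and $\lambda$ is a pole or lies in a gap. If $\lambda$ is finite, then $\sigma^0(\lambda)>0$.
\end{itemize}
For the point $\infty$ this means $m_n\le0$.

On $\Omega=\CP\setminus\Sigma$ we put $\omega=\sqrt{V^0}$ with $\Re\omega>0$, and $k=\ii\omega$. The two sides of $\Sigma_j\setminus\{p_j\}$ together are parametrised by $k\in\R$. On the upper side, $\omega=-\ii\varepsilon_j|\omega|$.

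\subsection{Scattering data}

\begin{Definition}
A potential $V$, or the corresponding $u(x)$, is \emph{hyperbolic} if $u-u^0$ is a Schwartz function and
\begin{itemize}
\item[(H1)] $v_j(x):=\lim_{\mu\to p_j}V(\mu,x)/V^0(\mu)>0$ for all $x$ and $j$;
\item[(H2)] every gap contains a point $s$ such that the operator $-\partial_x^2+V(s,\cdot)$ on $L^2(\R)$ has a positive lower bound.
\end{itemize}
\end{Definition}

These conditions are open in the supremum norm and hold for $u\equiv u^0$. For a gap ending at a pole, (H2) follows from (H1), because $V(s,x)\to+\infty$ uniformly as $s$ tends to the pole.

Let $f_\pm(x,\mu)$ be the solutions of $\psi_{xx}=V\psi$ with $f_\pm=e^{\mp\omega x}(1+o(1))$ as $x\to\pm\infty$. Put
$$W=f_-'f_+-f_-f_+',\qquad T=2\omega/W,\qquad h=(h_-,h_+)=(Tf_-,f_+).$$
The zeros $\mu_1,\dots,\mu_N$ of $W$ in $\Omega$ are the \emph{eigenvalues}. We will see that each $\mu_l$ is real and is attached to a band $\Sigma_{j(l)}$, in a gap adjacent to $e_{j(l)}$. The \emph{reflection coefficients} $r_j$ and \emph{norming constants} $c_l$ are defined by
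\begin{align}
h_-(k)&=h_+(-k)+r_j(k)h_+(k)\qquad\text{on }\Sigma_j,\label{jump}\\
\Res_{\mu_l}h_-&=-\varepsilon_{j(l)}\,c_l\,h_+(\mu_l).\label{res}
\end{align}
Let $I_j$ be the closed arc obtained by prolonging $\Sigma_j$ beyond $e_j$ up to the last eigenvalue attached to it. Put $I=\bigcup_jI_j$ and $\Omega'=\CP\setminus I$.

Denote by $\mathcal R$ the set of Schwartz functions $r$ on $\R$ with the following properties: $r(-k)=\overline{r(k)}$; $|r(k)|<1$ for $k\ne0$; and either $|r(0)|<1$, or $r(0)=-1$ and $1-|r(k)|^2\ge ck^2$ near $0$ for some $c>0$.

\begin{Definition}
A collection $(r_j;\ \mu_l,j(l),c_l)$ is \emph{admissible} if
\begin{itemize}
\item $r_1,\dots,r_n\in\mathcal R$ and $c_1,\dots,c_N>0$, where $N\ge0$;
\item the $\mu_l$ are distinct, and $\mu_l$ lies in the gap adjacent to $e_{j(l)}$;
\item the arcs $I_j$ are pairwise disjoint and do not contain $\infty$, except as a pole.
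\end{itemize}
\end{Definition}

\subsection{The linear problem}

Fix admissible data and a point $y\in\R^n$. Let $\LL(y)$ be the vector space of pairs $h=(h_-,h_+)$ such that
\begin{itemize}
\item $h_\pm$ are holomorphic in $\Omega$, except for at most simple poles of $h_-$ at the $\mu_l$;
\item $h_\pm$ are continuous up to both sides of the interior of each band, and satisfy \eqref{jump} and \eqref{res};
\item $h_\pm$ are bounded near $e_j$, and $e^{\pm\omega y_j}h_\pm$ are bounded near $p_j$.
\end{itemize}
It will turn out that $\dim\LL(y)\le1$. We call $y$ \emph{principal} if, for some $h\in\LL(y)$, the function $\log h_+$ has a branch holomorphic in $\Omega'$ and real on $\Omega'\cap\RP$. We then scale $h$ so that $h_-h_+\to1$ as $\mu\to\infty$, and set
\begin{equation}\label{xdef}
x(y)=\lim_{\mu\to\infty}\frac{\log(h_-/h_+)}{2\omega}.
\end{equation}
Both limits are taken along a gap.

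\subsection{Main theorems}

Conditions (A1) and (A2) are assumed throughout.

\begin{Theorem}\label{t1}
The scattering transform is a bijection from the set of hyperbolic potentials onto the set of admissible data. For given data, the principal points form a smooth curve in $\R^n$, on which \eqref{xdef} is a global parameter $x\in\R$. Along this curve,
$$v_j=\Bigl(\frac{dy_j}{dx}\Bigr)^2,\qquad V=\frac{\partial_x^2h_+}{h_+}.$$
\end{Theorem}

By a \emph{solution} we mean a smooth solution $(u,q)$ of \eqref{bkm}, \eqref{constr} such that $u-u^0$ and $q-q^0$ are bounded in the Schwartz space on compact time intervals.

\begin{Theorem}\label{t2}
Let the initial datum be hyperbolic, and suppose that $\lambda$ is not an eigenvalue. Then there is a unique solution, and it exists for all $t\in\R$. It remains hyperbolic, its eigenvalues are constant, and
\begin{equation}\label{evol}
r_j(k,t)=r_j(k)\,e^{2\ii ka^0t},\qquad c_l(t)=c_l\,e^{-2\omega(\mu_l)a^0(\mu_l)t}.
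\end{equation}
All $x$-derivatives of $u$, and the functions $u$ and $1/v_j$, are bounded on $\R^2$.
\end{Theorem}

The condition on $\lambda$ is automatic for types II, III and IV.

A \emph{soliton} is a hyperbolic potential with all $r_j=0$ and one eigenvalue $\mu_l$. A translation by $x_0$ multiplies $c_l$ by $e^{2\omega(\mu_l)x_0}$. So by \eqref{evol} the soliton travels with velocity
$$\kappa_l=-a^0(\mu_l).$$
Since $a^0$ is a M\"obius function, different eigenvalues give different velocities. On each band we also have the group velocity $\gr=-\frac{d}{dk}(ka^0)$, an even function of $k$. Define
$$b_l(\mu)=\exp\Bigl(\omega(\mu)\int_{e_{j(l)}}^{\mu_l}\frac{ds}{\omega(s)(s-\mu)}\Bigr).$$
The exponent jumps by $2\pi\ii$ across the path of integration. Hence $b_l$ is holomorphic in $\Omega$, and its only zero is a simple one at $\mu_l$. Finally, put
\begin{equation}\label{d}
d_l^\pm(\mu)=\prod_{\pm(\kappa_{l'}-\kappa_l)>0}b_{l'}(\mu)\cdot
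\exp\Bigl(-\frac{\omega(\mu)}{2\pi}\sum_j\varepsilon_j\int_{\Sigma_j\cap\{\pm(\gr-\kappa_l)>0\}}\frac{\log(1-|r_j|^2)\,ds}{|\omega(s)|\,(s-\mu)}\Bigr).
\end{equation}

\begin{Theorem}\label{t3}
Let $u$ be a solution from Theorem \ref{t2}. Let $u_l^\pm$ be the soliton with eigenvalue $\mu_l$, attached to $\Sigma_{j(l)}$, and norming constant $c_l\,d_l^\pm(\mu_l)^2$. Then for every integer $b\ge0$,
$$\sup_{x\in\R}\Bigl|\partial_x^b\Bigl(u(x,t)-u^0-\sum_{l=1}^N\bigl(u_l^\pm(x-\kappa_lt)-u^0\bigr)\Bigr)\Bigr|\to0\qquad\text{as }t\to\pm\infty.$$
\end{Theorem}

\begin{Corollary}
Theorems \ref{t2} and \ref{t3} apply to every Schwartz perturbation of $u^0$ that is sufficiently small in the supremum norm. If the zeros and poles of $V^0$ alternate, they apply to every Schwartz perturbation that satisfies {\rm(H1)} and does not have $\lambda$ as an eigenvalue.
\end{Corollary}

\begin{Remark}[Relation to finite-gap solutions]
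If all $r_j$ vanish, Lemma \ref{pos} gives $h_-h_+=w(\mu)/\prod_l(\mu-\mu_l)$, where $w$ is a monic polynomial of degree $N$. Identity \eqref{base} below is then the base equation of \cite{red} with $c(\mu)=\sigma^0(\mu)\prod_l(\mu-\mu_l)^2$. In particular, a soliton is found by one quadrature: $w=\mu-\gamma(x)$, where $\gamma_x^2=4V^0(\gamma)(\gamma-\mu_l)^2$.
\end{Remark}

The Cauchy problem is thus solved as follows.
\begin{itemize}
\item[Step 1.] Compute the scattering data of $u(x,0)$.
\item[Step 2.] Evolve them by \eqref{evol}.
\item[Step 3.] Find the curve of principal points of the linear problem $\LL(y)$.
\item[Step 4.] Parametrise it by \eqref{xdef} and recover $V$ from Theorem \ref{t1}.
\end{itemize}

\section{Proof of Theorem \ref{t1}}

\subsection{Two classical facts}

Let $Q$ be a Schwartz function. For $\Im k\ge0$, let $\varphi_\pm$ be the solutions of $\varphi_{yy}=(Q-k^2)\varphi$ asymptotic to $e^{\pm\ii ky}$ as $y\to\pm\infty$. For real $k\neq0$, write $\varphi_-(k)=\alpha\varphi_+(-k)+\beta\varphi_+(k)$.

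\begin{Fact}[\cite{Fad,DT}, {\cite[\S 3.5]{Mar}}]\label{scalar}\
\begin{itemize}
\item[(a)] The functions $\varphi_\pm$ and $k\alpha$ are holomorphic for $\Im k>0$ and smooth for $\Im k\ge0$. The function $k\beta$ is Schwartz, and the derivatives of $\alpha$ are bounded for real $|k|\ge1$. As $k\to\infty$, both $\alpha$ and $e^{\mp\ii ky}\varphi_\pm$ equal $1+O(1/k)$. These statements may be differentiated in $y$ and in parameters on which $Q$ depends smoothly. If $Q$ is real, then $|\alpha|^2=1+|\beta|^2$.
\item[(b)] Every $r\in\mathcal R$ equals $\beta/\alpha$ for a unique real Schwartz $Q$ without eigenvalues. Let $\Theta(k)$ be real, odd and smooth, with polynomially bounded derivatives. Then the potential corresponding to $re^{\ii t\Theta}$ is a smooth function of $t$ with values in the Schwartz space.
\end{itemize}
\end{Fact}

Part (b) is the Schwartz case of Marchenko's characterisation theorem. For $r\in\mathcal R$, the outer function with modulus $(1-|r|^2)^{1/2}$ is smooth, so the left reflection coefficient is Schwartz as well. One then differentiates the right and left Marchenko equations in $y$ and $t$.

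\begin{Fact}[Stability of canonical factorisation, \cite{CG}]\label{bundle}
Let a holomorphic vector bundle on $\CP$ be given by holomorphic transition matrices near finitely many disjoint circles. If it is trivial, then so is every bundle with nearby transition matrices. The global frame, normalised at one point, depends smoothly on these matrices.
\end{Fact}

\subsection{The direct problem}

\begin{Proposition}\label{direct}
A hyperbolic potential has admissible scattering data. For every $x$, the pair $h=(Tf_-,f_+)$ belongs to $\LL(y(x))$, where $y_j(x)=x-\int_x^\infty(\sqrt{v_j}-1)\,dx$.
\end{Proposition}

\begin{proof}
Put $y=y_j(x)$ and $\psi=v_j^{-1/4}\varphi(y)$. The equation $\psi_{xx}=V\psi$ becomes
$$\varphi_{yy}=\bigl(Q(y;\mu)-k^2\bigr)\varphi.$$
Here $Q$ is Schwartz in $y$ and holomorphic in $\mu$ near $\Sigma_j$, because $V-v_jV^0$ has no pole at $p_j$. Wronskians are preserved, so $h=v_j^{-1/4}(\varphi_-/\alpha,\varphi_+)$. We apply Fact \ref{scalar}(a) with $\mu$ as a parameter and then substitute $\mu=\mu(k)$, which has bounded derivatives in a local coordinate near $\Sigma_j$. This gives \eqref{jump} with $r_j=\beta/\alpha$, and also $e^{\pm\omega y_j}h_\pm\to v_j^{-1/4}$ as $\mu\to p_j$.

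At $k=0$ we have $k\alpha+k\beta=0$. If $k\alpha\ne0$ there, then $r_j(0)=-1$ and $1-|r_j|^2=|\alpha|^{-2}\ge ck^2$ near $0$. Otherwise $\alpha$ and $\beta$ are smooth and $|r_j(0)|<1$. Hence $r_j\in\mathcal R$. In both cases $1/\alpha$ is smooth near the real $k$-axis, including $k=0$. So eigenvalues do not accumulate at the bands, and there are finitely many of them.

For $0\ne\phi\in H^1(\R)$, consider the rational function
$$\Pi_\phi(\mu)=\int\bigl(|\phi'|^2+V(\mu,x)|\phi|^2\bigr)dx.$$
It has degree $n$, and by (H1) it tends to $-\infty$ as $\mu\to p_j$ along $\Sigma_j$. In each gap choose a point as in (H2), taking $\infty$ if it lies in that gap. Then $\Pi_\phi$ is positive at these points. Follow $\RP$ from $p_j$ through $\Sigma_j$ up to the first chosen point. The resulting $n$ arcs are disjoint, and each contains a zero of $\Pi_\phi$. Hence all zeros are real and simple, and $\varepsilon_j\Pi_\phi'<0$ at the zero on the $j$-th arc.

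An eigenvalue $\mu_l$ is a zero of $\Pi_{f_+}$. So it lies on exactly one of the arcs, which defines $j(l)$. The gap and the sign of $\Pi'_{f_+}(\mu_l)$ determine $j(l)$ independently of the chosen points. The arcs $I_j$ are disjoint and avoid the chosen points. Finally, the usual Wronskian identity gives $\partial_\mu W(\mu_l)=\int\partial_\mu V\,f_-f_+\,dx$. Therefore the zero of $W$ is simple, and \eqref{res} holds with $c_l=2\omega(\mu_l)/|\Pi'_{f_+}(\mu_l)|$.
\end{proof}

\subsection{Gluing}

From now on we fix admissible data. It is convenient to make an orientation-preserving real M\"obius change of $\mu$ after which $\infty\in\Omega'$. We denote the former point at infinity by $\nu$, and arrange that $\nu$ and $\lambda$ are finite. Either $\nu\in\Omega'$ or, say, $\nu=p_1$. The constants $c_l$ acquire fixed positive factors, and the former kernel $ds/(s-\mu)$ becomes
$$\mathcal K(s,\mu)\,ds=\Bigl(\frac1{s-\mu}-\frac1{s-\nu}\Bigr)ds.$$

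Choose disjoint thin neighbourhoods $D_j$ of the bands, bounded by smooth closed curves. Their closures should avoid the eigenvalues, $\infty$, and $\nu$ if $\nu\in\Omega'$. Let $Q_j$ be the potential corresponding to $r_j$ by Fact \ref{scalar}(b). Put
$$\varphi_j^-=\varphi_-/\alpha,\qquad\varphi_j^+=\varphi_+,\qquad
F_j(y,\mu)=\begin{pmatrix}\varphi_j^-&\varphi_j^+\\ \partial_y\varphi_j^-&\partial_y\varphi_j^+\end{pmatrix}.$$
Then $\det F_j=-2\omega$, and both rows of $F_j$ satisfy \eqref{jump}. As $y\to+\infty$ and $y\to-\infty$ respectively,
\begin{equation}\label{Fasym}
F_j\diag(e^{-\omega y},e^{\omega y})\to\begin{pmatrix}1&1\\ \omega&-\omega\end{pmatrix},\qquad
F_j\diag(e^{-\omega y},e^{\omega y})\to\begin{pmatrix}1/\alpha&\alpha\\ \omega/\alpha&-\omega\alpha\end{pmatrix}.
\end{equation}
The errors and their $y$-derivatives are $O(|y|^{-\infty})$, uniformly on $\partial D_j$.

\begin{Lemma}\label{local}
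The conditions imposed on $h\in\LL(y)$ along $\Sigma_j$ are equivalent to
$$h=(A_j,B_j)\,F_j(y_j,\mu),\qquad A_j,B_j\text{ holomorphic in }D_j,\qquad B_j(p_j)=0.$$
In this case $e^{\pm\omega y_j}h_\pm\to A_j(p_j)$ as $\mu\to p_j$.
\end{Lemma}

\begin{proof}
Relation \eqref{jump} at $\pm k$ can be written as $h(-k)=h(k)J(k)$, where the matrix $J$ depends only on $r_j$ and $\det J=-1$. Hence $(A_j,B_j)=hF_j^{-1}$ has no jump on the band. Near $e_j$ it is $O(|\mu-e_j|^{-1/2})$, so the singularity is removable. Near $p_j$, Fact \ref{scalar}(a) gives $A_j=O(1)$ and $B_j=O(1/\omega)$. Conversely, $B_j(p_j)=0$ implies $B_j=O(\omega^{-2})$, which gives the stated limit.
\end{proof}

Let $E_y$ be the rank two bundle on $\CP$ with the following local frames: the rows of $F_j(y_j,\mu)$ in $D_j$; the rows $(1,0)$ and $(-\varepsilon_{j(l)}c_l/(\mu-\mu_l),1)$ near $\mu_l$; and the standard rows elsewhere. Then $\LL(y)$ consists of the sections of $E_y$ with $B_j(p_j)=0$ for all $j$. The function $\omega$ defines a nowhere vanishing section of $\det E_y$, so $\det E_y$ is trivial.

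\subsection{Positivity and a priori estimates}

The space $\LL(y)$ is spanned by \emph{real} elements, that is, by those with $h(\bar\mu)=\overline{h(\mu)}$. We write
$$\Gamma=h_-h_+,\qquad\Gamma(p_j)=A_j(p_j)^2.$$

\begin{Lemma}\label{pos}
Let $h\in\LL(y)$ be real and nonzero. Then $\Gamma$ is positive on $\Omega'\cap\RP$ and at the $p_j$. After scaling $h$ so that $\Gamma(\nu)=1$, we have
\begin{equation}\label{eta}
\log\Gamma(\mu)=\int_I\eta(s)\mathcal K(s,\mu)\,ds,\qquad
\begin{cases}\pi|\eta|\le\arcsin|r_j|&\text{on }\Sigma_j,\\ \varepsilon_j\eta\in\{0,1\}&\text{on }I_j\setminus\Sigma_j.\end{cases}
\end{equation}
Moreover, $\Gamma$ has at most $N+1$ zeros in $I_j\setminus\Sigma_j$, and they are simple.
\end{Lemma}

\begin{proof}
On $\Sigma_j$, relation \eqref{jump} gives
\begin{equation}\label{Gband}
\Gamma=|h_+|^2+r_jh_+^2,\qquad\Re\Gamma\ge(1-|r_j|)|h_+|^2.
\end{equation}
Note that $h_+\not\equiv0$, again by \eqref{jump}. If $\varepsilon_j=-1$, then $p_j$ is the left end of $I_j$. For each such $j$ choose a point $s_j$ slightly to the right of $I_j$, and put
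$$R=\prod_{\varepsilon_j=-1}\frac{\mu-s_j}{\mu-p_j},\qquad H=\frac{R\,\Gamma}{2\omega}.$$
The sign of $R$ on $I_j$ is $\varepsilon_j$. Hence $\Im H\ge0$ on the upper side of every band, and by \eqref{res} the residues of $H$ are nonpositive. At the ends of the bands, $H$ grows at most like an inverse square root. Cauchy's formula gives
$$H(\mu)=H(\infty)+\int\frac{d\varrho(s)}{s-\mu}$$
with a nonzero positive measure $\varrho$ on $I$. Thus $H$ maps the upper half-plane to itself and increases strictly on the real arcs where it is holomorphic. In particular, its zeros in $I_j\setminus\Sigma_j$ are simple and are separated by poles, which proves the last claim.

Consider the component of $\RP\setminus I$ that follows $I_j$ on the right. If $\varepsilon_j=1$, it begins at $p_j$, where $H$ tends to $0$. So $H>0$ and $R>0$ on it. If $\varepsilon_j=-1$, then $H$ and $R$ both change sign from negative to positive at $s_j$, and nowhere else on this component. In both cases $\Gamma>0$ there.

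In the upper half-plane, $\arg H$ and $\arg R$ lie in $[0,\pi]$. On the real line, $\arg R$ equals $\pi$ on the intervals $(p_j,s_j)$ and $0$ elsewhere. So the boundary value of $\arg H-\arg R$ vanishes outside $I$ and lies between $0$ and $\varepsilon_j\pi$ on $I_j$. Consequently $\log\Gamma=\log H-\log R+\log2\omega$ is holomorphic in $\Omega'$ and has bounded imaginary part. It is therefore a constant plus the Cauchy integral of $\eta=\frac1\pi\Im\log\Gamma(s+\ii0)$.

On $I_j\setminus\Sigma_j$ the function $\Gamma$ is real, so $\varepsilon_j\eta\in\{0,1\}$. On $\Sigma_j$ we have $\arg\omega=-\varepsilon_j\pi/2$, so $|\eta|\le\frac12$, and \eqref{Gband} improves this to $\pi|\eta|\le\arcsin|r_j|$. This bound vanishes to infinite order at $p_j$. Hence $\log\Gamma$ has a finite limit at $p_j$ along the gap, and $\Gamma(p_j)>0$.
\end{proof}

\begin{Corollary}\label{triv}
We have $\dim\LL(y)\le1$. A nonzero $h\in\LL(y)$ vanishes nowhere as a section of $E_y$, and if such $h$ exists, $E_y$ is trivial.
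\end{Corollary}

\begin{proof}
Two independent real elements would have a nontrivial real combination with $h_+(\infty)=0$, contrary to Lemma \ref{pos}. By the same lemma, the section $h$ does not vanish at $\infty$ or at the $p_j$. If it vanished at another point $\mu_0$, then $h/(\mu-\mu_0)$ would be a second element of $\LL(y)$. Since $\det E_y$ is trivial, $E_y$ is an extension of $\mathcal O$ by $\mathcal O$, and every such extension on $\CP$ splits.
\end{proof}

Now let $y$ be principal, with $\Gamma(\nu)=1$ and $x=x(y)$. If $\nu=p_1$, then $x=y_1$. Put
\begin{equation}\label{hat}
K=x+\frac{\log(h_+/h_-)}{2\omega},\qquad\hat h_\pm=e^{\pm\omega x}h_\pm=\exp\bigl(\tfrac12\log\Gamma\pm\omega K\bigr).
\end{equation}
We call a bound \emph{uniform} if it depends only on $V^0$, the functions $|r_j|$ and the arcs and eigenvalues $I_j$, $\mu_l$.

\begin{Lemma}\label{apriori}
We have
\begin{equation}\label{rho}
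K(\mu)=\int_I\rho(s)\mathcal K(s,\mu)\,ds,\qquad
|\rho|\le\begin{cases}\dfrac{-\log(1-|r_j|)}{2\pi|\omega|}&\text{on }\Sigma_j,\\[2mm] \dfrac{2N+1}{2\omega}&\text{on }I_j\setminus\Sigma_j.\end{cases}
\end{equation}
The following bounds are uniform.
\begin{itemize}
\item[(i)] $|y_j-x|\le C$, and $\log\hat h_\pm$ are bounded on compact subsets of $\Omega'$.
\item[(ii)] $|\log\hat h_\pm|\le C\log(1/|\Im\mu|)$ near every real point other than the ends of the bands.
\item[(iii)] $\hat h_+$ and $\hat h_-\prod_l(\mu-\mu_l)$ are bounded on compact subsets of $\Omega\setminus\{\infty\}$.
\item[(iv)] $|\Res_{\mu_l}\Gamma|\le C\min(\tau_l,1/\tau_l)$, where $\tau_l=c_le^{-2\omega(\mu_l)x}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The function $K$ is holomorphic in $\Omega'$, is real at real points of $\Omega'$, and vanishes at $\nu$. By Lemma \ref{local}, it is continuous at $p_j$ with $K(p_j)=x-y_j$.

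We check that its other boundary singularities are integrable. Inside a band, $h_+(k)=0$ would imply $h_+(-k)=h_-(k)=0$ and hence $A_j=B_j=0$ at that point. This contradicts Corollary \ref{triv}. Since $|h_-|\ge(1-|r_j|)|h_+|$, neither function vanishes there. At $e_j$, the functions $h_\pm$ are smooth in $k$. They vanish to finite order, because \eqref{eta} bounds $|\Gamma|$ from below by a power of $|\Im\mu|$. So $K=O(|\mu-e_j|^{-1/2}\log|\mu-e_j|)$. On $I_j\setminus\Sigma_j$ there are only finitely many logarithmic singularities. Cauchy's formula now gives \eqref{rho} with $\rho=\frac1\pi\Im K(s+\ii0)$.

On $\Sigma_j$ we have
\begin{equation}\label{rhoband}
\rho=\frac{\varepsilon_j\log|h_+/h_-|}{2\pi|\omega|},
\end{equation}
and $1-|r_j|\le|h_-/h_+|\le1+|r_j|$. On $I_j\setminus\Sigma_j$ we have $\rho=\arg(h_+/h_-)/(2\pi\omega)$. Because $y$ is principal, this argument is zero just beyond the end of $I_j$ opposite to $p_j$. It changes by $\pm\pi$ at each zero or pole of $h_\pm$. By \eqref{res}, $h_-$ is regular wherever $h_+$ vanishes. So the zeros of $h_\pm$ are zeros of $\Gamma$, and by Lemma \ref{pos} there are at most $2N+1$ changes. This proves the bounds in \eqref{rho}.

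The majorant in \eqref{rho} is integrable, is locally bounded away from the $e_j$, and vanishes to infinite order at the $p_j$. Together with \eqref{eta} this gives (i) and (ii). Statement (iii) follows from (i), (ii) and the submean inequality for the logarithm of the modulus of a holomorphic function. Finally, \eqref{res} reads
\begin{equation}\label{reshat}
\Res_{\mu_l}\hat h_-=-\varepsilon_{j(l)}\tau_l\,\hat h_+(\mu_l).
\end{equation}
Therefore $|\Res_{\mu_l}\Gamma|=\tau_l\hat h_+(\mu_l)^2=\tau_l^{-1}(\Res_{\mu_l}\hat h_-)^2$, and (iv) follows from (iii).
\end{proof}

\subsection{The curve of principal points}

Let $\mathcal C\subset\R^n$ be the set of principal points.

\begin{Lemma}\label{curve}
The set $\mathcal C$ is open in $\{y:\LL(y)\neq0\}$. It is a smooth curve, and $x$ is a local parameter on it. Along $\mathcal C$,
\begin{equation}\label{ode}
\partial_xy_j=\frac1{\Gamma(p_j)},\qquad h_+\partial_xh_--h_-\partial_xh_+=2\omega,\qquad\partial_x^2h=Vh.
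\end{equation}
Here $V$ is a real rational function of $\mu$ whose only poles are simple ones at the $p_j$, and $v_j=\Gamma(p_j)^{-2}$.
\end{Lemma}

\begin{proof}
Consider a point at which $\LL(y)\ne0$. By Corollary \ref{triv} and Fact \ref{bundle}, for all nearby $y$ the bundle $E_y$ has a global frame. Write it as the rows of a matrix $F(y,\mu)$ with $F(y,\infty)=\mathrm{Id}$. This matrix is real and smooth in $y$. In $D_j$ we have $F=g_jF_j$ with $g_j$ holomorphic and invertible. Since $\det F=\omega/\omega(\infty)$, the determinant $\det g_j$ is a constant $\Delta$ independent of $j$.

Let $\xi_j(y)$ be the second column of $g_j(y,p_j)$. The real sections of $E_y$ are $h=\theta F$ with a row $\theta\in\R^2$. Such a section lies in $\LL(y)$ if and only if
\begin{equation}\label{flags}
\theta\,\xi_j(y)=0,\qquad j=1,\dots,n.
\end{equation}

The matrix $\partial_{y_j}F\,F^{-1}$ is holomorphic outside $p_j$ and vanishes at $\infty$. In $D_j$ it equals
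$$\partial_{y_j}g_j\,g_j^{-1}+g_jM_jg_j^{-1},\qquad M_j=\begin{pmatrix}0&1\\Q_j+V^0&0\end{pmatrix}.$$
Hence $\partial_{y_j}F\,F^{-1}=C_j/(\mu-p_j)$, where the image of $C_j$ is spanned by $\xi_j$. It follows that
$$\partial_{y_i}g_j=\frac{C_i\,g_j}{\mu-p_i}-\delta_{ij}\,g_jM_j.$$
At a solution of \eqref{flags} we have $\theta C_i=0$ for all $i$. Multiply the last identity by $\theta$, take the second column and put $\mu=p_j$. This gives
$$\theta\,\partial_{y_i}\xi_j=-\delta_{ij}A_j(p_j).$$
By Lemma \ref{pos}, this diagonal matrix is invertible. So \eqref{flags} defines a smooth curve, parametrised by $[\theta]\in\RP$. Being principal is locally constant along it, since the values of $\arg h_+$ on the components of $\RP\setminus I$ are multiples of $\pi$ and vary continuously.

Normalise $\theta$ by $\Gamma(\nu)=1$. Let a dot denote the derivative along the curve with respect to the parameter for which $\Delta\det\binom{\theta}{\dot\theta}=1$. Differentiating \eqref{flags} gives $\dot\theta\xi_j=A_j(p_j)\dot y_j$. Hence
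$$1=\det\Bigl(\tbinom{\theta}{\dot\theta}g_j(p_j)\Bigr)=A_j(p_j)\,\dot\theta\xi_j=\Gamma(p_j)\,\dot y_j.$$
Since $\theta C_j=0$, we also have $\dot h=\dot\theta F$. So $\Phi=\binom{h}{\dot h}=\binom{\theta}{\dot\theta}F$ is a frame with $\det\Phi=-2\omega$. In particular, the derivative of $\log(h_-/h_+)$ is $2\omega/\Gamma$. If $\nu\in\Omega'$, this gives $\dot x=1$. If $\nu=p_1$, then $\dot x=\dot y_1=1$ as well.

The matrix $\dot\Phi\Phi^{-1}$ is traceless, has first row $(0,1)$, and is rational with at most simple poles at the $p_j$. Therefore $\ddot h=Vh$ with $V$ rational. At $p_j$, the matrix $\Phi F_j^{-1}$ is lower triangular with diagonal entries $A_j(p_j)$ and $A_j(p_j)^{-1}$. Comparing polar parts gives $v_j=\dot y_jA_j(p_j)^{-2}=\Gamma(p_j)^{-2}$.
\end{proof}

\begin{Lemma}\label{global}
The map $x:\mathcal C\to\R$ is a diffeomorphism. As $x\to+\infty$, we have $\hat h_\pm\to1$ in $\Omega'$.
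\end{Lemma}

\begin{proof}
Take a sequence in $\mathcal C$ with $x$ bounded. By Lemma \ref{apriori}, $y$ is bounded and $h$ is bounded on $\partial D_j$. So $A_j$ and $B_j$ are bounded in $D_j$, and a subsequence converges to an element of $\LL(y)$ at the limit point $y$. The functions $\log h_\pm$ converge in $\Omega'$, so the limit point is principal. Thus $x:\mathcal C\to\R$ is a proper local diffeomorphism, and the number of preimages of a point is constant. We compute this number for large $x$.

Write $y_j=x+\delta_j$ and use $\hat h$ in place of $h$ outside the $D_j$. The transition matrices on $\partial D_j$ become $F_j(x+\delta_j)\diag(e^{-\omega x},e^{\omega x})$, and $c_l$ is replaced by $\tau_l$. Let $x\to+\infty$ with $\delta$ bounded. By \eqref{Fasym}, all the transition matrices converge, with their $\delta$-derivatives, to those of the trivial data ($r_j=0$, $N=0$) at the point $\delta$.

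Along $\mathcal C$ the vector $\delta$ is bounded. By the compactness argument above, every limit point of $(\delta,\hat h)$ is a normalised solution for the trivial data, with parameter $x(\delta)=0$. It is principal for these data, because by Lemma \ref{pos} it has no zeros in the gaps. For the trivial data, \eqref{eta} and \eqref{rho} give $\eta=\rho=0$. Hence $\delta\to0$ and $\hat h\to(1,1)$.

Now consider \eqref{flags} together with the equation $K(\nu)=0$, as a system for $(\delta,[\theta])$. The last equation means $\hat h_+(\nu)=\hat h_-(\nu)$ if $\nu\in\Omega'$, and $\delta_1=0$ if $\nu=p_1$. For the trivial data, this system is nondegenerate at $\delta=0$, by the proof of Lemma \ref{curve}. By Fact \ref{bundle} and the implicit function theorem, for large $x$ it has exactly one solution with $\delta$ near $0$. This solution is principal, since $\hat h_+$ is close to $1$ on paths in the upper half-plane joining the components of $\RP\setminus I$. So the number of preimages is one.
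\end{proof}

\subsection{Completing the proof of Theorem \ref{t1}}

We have constructed $V(\mu,x)$ for all $x\in\R$. Put $S=\sqrt\Gamma$ in $\Omega'$. By \eqref{ode},
\begin{equation}\label{S}
S_{xx}=VS-V^0S^{-3}.
\end{equation}
Since $\Gamma(\nu)=1$, we have $V(\nu,x)\equiv V^0(\nu)$ if $\nu\in\Omega'$, and $v_1\equiv1$ if $\nu=p_1$. In the original spectral parameter this says that $\sigma=-2mV$ is a monic polynomial of degree $n$. So $V$ comes from a function $u(x)$, and \eqref{S} is equivalent to
\begin{equation}\label{base}
m\bigl(\Gamma\Gamma_{xx}-\tfrac12\Gamma_x^2\bigr)+\sigma\Gamma^2=\sigma^0.
\end{equation}

\begin{Lemma}\label{bounds}
The functions $u$, $1/v_j$ and $S(\mu,\cdot)$, for $\mu\in\Omega'$, satisfy uniform bounds together with all their $x$-derivatives. Moreover, $u-u^0$ is a Schwartz function.
\end{Lemma}

\begin{proof}
By \eqref{eta}, as $\mu\to p_j$ along the gap, $S$ has an asymptotic expansion $\sum_{b\ge0}S_{j,b}(x)(\mu-p_j)^b$. Its coefficients, its remainders and $1/S_{j,0}$ satisfy uniform bounds. We may insert this expansion into \eqref{S}, understood in the sense of distributions in $x$.

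The potential $V$ is determined by the functions $v_j=S_{j,0}^{-4}$ and $V(\infty,x)$. The latter is also a polynomial in the $S_{j,b}$ and $1/S_{j,0}$. If $\nu\in\Omega'$, this follows from $V(\nu,x)=V^0(\nu)$. If $\nu=p_1$, it follows from the term of order zero in \eqref{S} at $p_1$, because $S_{1,0}\equiv1$. Thus \eqref{S} expresses every $\partial_x^2S_{j,b}$ as a polynomial in these bounded quantities. Landau's inequality bounds the first derivatives, and repeated differentiation bounds all the others. This proves the bounds for $u$ and $1/v_j$. Those for $S(\mu,\cdot)$ follow from \eqref{S} and Lemma \ref{apriori}(i).

By Lemma \ref{apriori} and \eqref{Fasym}, $A_j$ and $B_j$ are bounded on $\partial D_j$ for all $x\in\R$. Multiplying out $\Gamma=h_-h_+$ and using \eqref{Fasym} again, we get
$$\Gamma=A_j^2-V^0B_j^2+O(|x|^{-\infty})\qquad\text{on }\partial D_j.$$
Consider the function equal to $\Gamma$ outside $\bigcup_jD_j$ and to $A_j^2-V^0B_j^2$ in $D_j$. It is holomorphic in $D_j$ and takes the value $\Gamma(p_j)$ at $p_j$. Its jumps are $O(|x|^{-\infty})$, and so are its residues, by Lemma \ref{apriori}(iv). By Cauchy's formula, its values at $\nu$, $\infty$ and the $p_j$ agree up to $O(|x|^{-\infty})$. Hence $\Gamma(p_j)-1$ and $\Gamma(\infty)-1$ decay rapidly. By interpolation with the derivative bounds, they are Schwartz functions. So are $v_j-1$ and, by \eqref{S}, $V(\infty,x)-V^0(\infty)$.
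\end{proof}

\emph{Surjectivity.} By Lemma \ref{global}, $h_+=f_+$ in $\Omega'$. Since $\hat h_-$ is bounded as $x\to-\infty$, the solution $h_-$ is a multiple of $f_-$. The Wronskian in \eqref{ode} gives $h_-=Tf_-$. Both identities extend to $\Omega$ and to the bands.

Condition (H1) holds by Lemma \ref{curve}. Every gap contains a point $s\in\Omega'$. At such a point $h_+$ is a positive solution, $W(s)\neq0$ and $V^0(s)>0$. So $-\partial_x^2+V(s,\cdot)$ is nonnegative and invertible, which is (H2). Thus $V$ is hyperbolic, and by \eqref{jump} and \eqref{res} its scattering data are the given ones. The labels $j(l)$ are recovered from the signs of the residues.

\emph{Injectivity.} Let $V$ be any hyperbolic potential with the given data. By Proposition \ref{direct}, $(Tf_-,f_+)\in\LL(y(x))$. We have $\Gamma(\nu)=1$ and $x(y(x))=x$. Indeed, $h_\pm(\nu)=e^{\mp\omega(\nu)x}$ if $\nu\in\Omega'$, while $v_1\equiv1$ and $y_1=x$ if $\nu=p_1$. The point $y(x)$ is principal for large $x$, because $e^{\omega x}f_+\to1$. Since being principal is locally constant, $y(x)$ is principal for all $x$. By Lemma \ref{global}, $y(x)$ and $f_+$ are determined by the data, and so is $V$. Theorem \ref{t1} is proved.

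\section{Proof of Theorem \ref{t2}}

\subsection{Existence}

By (A2), on each band $a^0$ is a smooth even real function of $k$ with polynomially bounded derivatives. Hence the data \eqref{evol} are admissible for every $t$. Let $V(\mu,x,t)$ and $h(\mu,x,t)$ be given by Theorem \ref{t1}. They are smooth in $(x,t)$, by Facts \ref{scalar}(b) and \ref{bundle} and the nondegeneracy of \eqref{flags}.

The functions $|r_j|$ and the eigenvalues do not depend on $t$. So Lemma \ref{bounds} gives bounds on all of $\R^2$. Its decay estimates hold locally uniformly in $t$.

Put $\psi_\pm=e^{\mp\omega a^0t}h_\pm$. The pair $\psi$ satisfies \eqref{jump} and \eqref{res} with the initial data, so $\psi_t$ does too. Since the Wronskian of $\psi_-$ and $\psi_+$ is independent of $t$, we have $\psi_t=a\psi_x-\frac12a_x\psi$ with
\begin{equation}\label{a}
a=\frac{\psi_+\partial_t\psi_--\psi_-\partial_t\psi_+}{2\omega}=a^0\,\Gamma+\frac{h_+\partial_th_--h_-\partial_th_+}{2\omega}.
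\end{equation}
Thus \eqref{lax} holds, and so does \eqref{bkm}. It remains to show that $a$ has the form \eqref{constr}.

Across a band, both the numerator in \eqref{a} and $\omega$ change sign. So $a$ has no jump, and its singularities at the $e_j$ are removable. By \eqref{res}, it has no poles at the $\mu_l$. In $\Omega'$ the last term of \eqref{a} equals $-\Gamma K_t$. This term vanishes at $\nu$. By Lemma \ref{local} and Fact \ref{scalar}(a), it tends to $\Gamma(p_j)\partial_ty_j$ at $p_j$. Therefore $a$ is rational, its only possible pole is a simple one at $\lambda$, and $a/a^0\to\Gamma(\lambda)$ as $\mu\to\lambda$.

Suppose that $\lambda\ne\nu$. Then $a^0(\nu)=0$, so $a(\nu)=0$ and $a=\Gamma(\lambda)a^0$. That is, $q=q^0\Gamma(\lambda)$. The constraint in \eqref{constr} is \eqref{base} at $\mu=\lambda$, or the identity $v_j=\Gamma(p_j)^{-2}$ if $\lambda=p_j$. The function $q-q^0$ is Schwartz, since $\Gamma(\lambda)$ equals $Tf_-f_+$ at $\lambda$ or $v_j^{-1/2}$ respectively.

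Suppose that $\lambda=\nu$, and return to the original spectral parameter. Since $\Gamma(\nu)=1$, we get $a=\mu+q$, where $\Gamma=1+(q-q^0)/\mu+O(\mu^{-2})$. Multiply \eqref{S} by $m$ and compare the coefficients of $\mu^{n-1}$. The result is $2q+m_nq_{xx}=\tr L$. As $q$ is bounded and $m_n\le0$, the function $q-q^0$ is Schwartz.

\subsection{Uniqueness}

Consider any solution on a time interval where it is hyperbolic. By \eqref{bkm}, the function
$$\partial_tf_\pm-a\,\partial_xf_\pm+\tfrac12a_xf_\pm\mp\omega a^0f_\pm$$
solves $\psi_{xx}=V\psi$. It is $o(e^{\mp\omega x})$ as $x\to\pm\infty$, so it vanishes. Hence $W$ is independent of $t$, and $e^{\mp\omega a^0t}h_\pm$ solve \eqref{lax}. It follows that the scattering data evolve by \eqref{evol}.

Hyperbolicity is an open condition. So by Theorem \ref{t1}, the set of times at which this solution agrees with the one constructed above is open. It is also closed and contains $0$. Finally, $q$ is determined by \eqref{a}. Theorem \ref{t2} is proved.

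\section{Proof of Theorem \ref{t3}}

We treat $t\to+\infty$. For $t\to-\infty$, all inequalities between velocities are reversed.

Take any sequence $(x_i,t_i)$ with $t_i\to+\infty$. Pass to a subsequence for which $x_i/t_i\to\kappa\in[-\infty,\infty]$. The $\kappa_l$ are distinct, so we may assume that one of the following holds:
\begin{itemize}
\item[(a)] for every $l$, the sequence $x_i-\kappa_lt_i$ tends to $+\infty$ or to $-\infty$;
\item[(b)] for one $l$, the sequence $x_i-\kappa_lt_i$ converges.
\end{itemize}
It suffices to show that $u(x_i+\cdot,t_i)$ converges in $C^\infty_{\rm loc}$ to $u^0$ in case (a), and to the corresponding translate of $u_l^+$ in case (b). By Lemma \ref{bounds} and \eqref{S}, it is enough to prove the corresponding pointwise convergence of $\Gamma$. In case (a) a fixed shift can be absorbed into $x_i$. In case (b) we may take $x_i=\kappa_lt_i+x$ with $x$ fixed.

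The densities $\eta$ and $\rho$ at the points $(x_i,t_i)$ have fixed integrable majorants. Along a subsequence they converge weakly to some $\eta^*$ and $\rho^*$. Formulas \eqref{eta}, \eqref{rho} and \eqref{hat} then define the limits $\Gamma^*$, $K^*$ and $\hat h_\pm^*$. By Lemma \ref{apriori}(iii), $\hat h_+$ and $\hat h_-\prod_l(\mu-\mu_l)$ converge locally uniformly in $\Omega\setminus\{\infty\}$.

\subsection{The limit on the bands}

\begin{Lemma}\label{limband}
Almost everywhere on $\Sigma_j$ we have $\eta^*=0$ and
$$\rho^*=\begin{cases}0&\text{where }\gr<\kappa,\\ -\varepsilon_j\log(1-|r_j|^2)/(2\pi|\omega|)&\text{where }\gr>\kappa.\end{cases}$$
\end{Lemma}

\begin{proof}
Write $r=r_j(k,0)$ and $\Theta_i=k(x_i+a^0t_i)$, so that $\partial_k\Theta_i=x_i-\gr t_i$. Relation \eqref{jump} has the two equivalent forms
\begin{align}
\hat h_-(k)&=\hat h_+(-k)+r\,e^{2\ii\Theta_i}\,\hat h_+(k),\label{j1}\\
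\hat h_-(-k)&=(1-|r|^2)\,\hat h_+(k)+\bar r\,e^{-2\ii\Theta_i}\,\hat h_-(k).\label{j2}
\end{align}
The function $\gr$ is analytic in $k$. It is not constant, since otherwise $a^0$ would be constant. So $\gr\neq\kappa$ outside a discrete set.

Let $J$ be a compact interval of nonzero $k$ on which $\gr<\kappa$, and put $\Lambda_i=|x_i|+t_i$. For large $i$ we have $\partial_k\Theta_i\ge c\Lambda_i$ on $J$. The functions $\Theta_i/\Lambda_i$ are holomorphic and bounded near $J$, and real on $J$. Therefore $\Im\Theta_i\ge c'\Lambda_i\Im k$ in a fixed neighbourhood of $J$ in the upper half-plane.

For $\chi\in C_c^\infty(J)$, extend $\chi r$ smoothly to this neighbourhood, with compact support and with $\bar\partial(\chi r)=O((\Im k)^\infty)$. By Lemma \ref{apriori}(ii), $|\hat h_\pm|\le(\Im k)^{-C}$ there. Stokes' formula gives
$$\Bigl|\int\chi\,r\,e^{2\ii\Theta_i}\hat h_+\,dk\Bigr|\le C\int_0^1e^{-2c'\Lambda_is}\,ds\to0.$$
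The same polynomial bound shows that the boundary values of $\hat h_\pm$ converge, as distributions, to those of $\hat h^*_\pm$. Thus \eqref{j1} gives
$$\hat h^*_-(k)=\hat h^*_+(-k)\qquad\text{where }\gr<\kappa.$$
Where $\gr>\kappa$, it is $e^{-2\ii\Theta_i}$ that decays in the upper half-plane, and \eqref{j2} gives
$$\hat h^*_-(-k)=(1-|r|^2)\,\hat h^*_+(k).$$

These relations hold pointwise. Indeed, write $1-|r|^2$ locally as the squared modulus of a holomorphic function that is smooth and nonzero up to the axis. Each relation then equates the distributional boundary values of two functions holomorphic on opposite sides of the axis. Such functions continue each other analytically.

Since $\hat h^*$ is real, we conclude that $\Gamma^*>0$ almost everywhere on the band. Together with $|\eta^*|\le\frac12$, this gives $\eta^*=0$. The ratio $|\hat h^*_+/\hat h^*_-|$ equals $1$ in the first case and $(1-|r|^2)^{-1}$ in the second. Formula \eqref{rhoband} completes the proof.
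\end{proof}

\subsection{The limit in the gaps}

At $(x_i,t_i)$, the coefficient in \eqref{reshat} is $\tau_l=c_le^{-2\omega(\mu_l)(x_i-\kappa_lt_i)}$. Consequently,
\begin{equation}\label{alt}
\begin{aligned}
&\hat h^*_-\text{ is regular at }\mu_l&&\text{if }x_i-\kappa_lt_i\to+\infty,\\
&\hat h^*_+(\mu_l)=0&&\text{if }x_i-\kappa_lt_i\to-\infty.
\end{aligned}
\end{equation}
In both cases $\Gamma^*$ is regular at $\mu_l$.

The function $\Gamma^*$ is real and meromorphic on the gaps, and $0\le\varepsilon_j\eta^*\le1$ on $I_j\setminus\Sigma_j$. So $\varepsilon_j\eta^*$ takes only the values $0$ and $1$ there. Move along $I_j$ towards $e_j$, starting just beyond its outer end, where $\eta^*=0$. By \eqref{eta}, $\varepsilon_j\eta^*$ jumps up only at poles of $\Gamma^*$ and down only at its zeros.

In case (a) there are no poles. So $\eta^*=0$ everywhere and $\Gamma^*=1$, as required. In case (b) the only possible pole is $\mu_l$, and we obtain
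$$\Gamma^*=\frac{(\mu-\gamma)(\nu-\mu_l)}{(\mu-\mu_l)(\nu-\gamma)}$$
for some $\gamma$ in the closed interval between $\mu_l$ and $e_{j(l)}$.

\subsection{Completing the proof of Theorem \ref{t3}}

In case (b) we have $\kappa=\kappa_l$. Put $d=d_l^+$ and
$$\tilde h_-=e^{\omega x}\,d\,\hat h_-^*,\qquad\tilde h_+=e^{-\omega x}\,d^{-1}\hat h_+^*.$$
We claim that $\tilde h$ is the normalised principal solution with parameter $x$ for the data of the soliton $u_l^+$.

By \eqref{alt}, $\tilde h_\pm$ are regular at $\mu_{l'}$ for $l'\ne l$. Indeed, if $\kappa_{l'}>\kappa_l$, the simple zero of $d$ cancels a zero of $\hat h^*_+$ and the possible pole of $\hat h^*_-$. If $\kappa_{l'}<\kappa_l$, there is nothing to cancel. At $\mu_l$, the limit of \eqref{reshat} gives \eqref{res} for $\tilde h$ with the constant $c_l\,d(\mu_l)^2$.

By \eqref{d}, $\log d/\omega$ is an integral against the kernel $\mathcal K$. By Lemma \ref{limband}, its density coincides with $\rho^*$ on the bands. Therefore
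$$\log\tilde h_\pm=\tfrac12\log\Gamma^*\pm\omega(\tilde K-x),\qquad\tilde K(\mu)=\int_{I\setminus\Sigma}\tilde\rho(s)\mathcal K(s,\mu)\,ds.$$
Both $\log\Gamma^*$ and $\tilde K$ are holomorphic across the interior of each band and at its pole, while $\omega$ changes sign across the band. So $\tilde h$ satisfies \eqref{jump} with $r_j=0$. Also, $e^{\pm\omega y_j}\tilde h_\pm$ are bounded near $p_j$ for $y_j=x-\tilde K(p_j)$.

Since $\tilde h_-\tilde h_+=\Gamma^*$, the functions $\tilde h_\pm$ have no zeros or poles in $\Omega$ other than $\gamma$ and $\mu_l$. Hence $2\pi\omega\tilde\rho=\arg(\tilde h_+/\tilde h_-)$ is constant on the gap near $e_j$. Near $e_j$, the Cauchy integral of $1/\omega$ over the adjacent part of the gap is $O(1/\omega)$. So $\omega\tilde K$ is bounded near $e_j$, and so are $\tilde h_\pm$.

Thus $\tilde h\in\LL(y)$ for the soliton data. The function $\log\tilde h_+$ is real at the real points of $\Omega'$. By Lemma \ref{pos}, it remains real on the larger set that plays this role for the soliton, so $y$ is principal. Finally, $\Gamma^*(\nu)=1$ and $\tilde K(\nu)=0$. This proves the claim.

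By Lemma \ref{global}, $\Gamma^*$ is the function $\Gamma$ of the soliton $u_l^+$ at the point $x$. It does not depend on the subsequence, so the whole sequence converges. Theorem \ref{t3} is proved.

\section{Conclusion and outlook}

For BKM systems satisfying (A1) and (A2), the inverse scattering method works as completely as it does for KdV. The continuous part of the scattering data consists of $n$ classical reflection coefficients, with no relations between them. The evolution is linear, and the solitons of \cite{red} are the only structures that survive in the supremum norm. We point out what our results do not cover.

\begin{itemize}
\item Suppose that $\sigma^0$ and $m$ are coprime and that $m$ has a non-real root or a root of multiplicity at least three, counting $\infty$ with multiplicity $n-\deg m$. Then $V^0(\mu)=-\xi^2/4$ has non-real solutions for large $\xi$, so $u^0$ is linearly unstable. Double roots, on the other hand, can be stable. They occur for the Kaup--Boussinesq and two-component Camassa--Holm systems, and they would require a different local model in Lemma \ref{local}.
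\item We make no claim about data that violate (H1) or (H2). For them the proof of Lemma \ref{pos} breaks down, and it is natural to expect that singularities can form.
\item Theorem \ref{t3} gives no rate of convergence. The gluing construction suggests that the leading term of the radiation can be obtained from the scalar theory, one band at a time.
\end{itemize}

\end{document}
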